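\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\acc}{\ensuremath{\mathrm{ACC}^0}}
\newcommand{\tc}{\ensuremath{\mathrm{TC}^0}}
\newcommand{\nc}{\ensuremath{\mathrm{NC}^1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Excluded minors inside \nc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that constant-width circuits of polynomial size compute exactly \acc\ when they exclude, as a minor, a three-page book of polylogarithmic length. This strengthens the theorem of Allender et al.\ \cite{source} on polylogarithmic genus. It covers circuits with no $K_5$ minor, and circuits with no $K_{3,t}$ minor for polylogarithmic $t$; both may have linear genus. The number three is best possible, since circuits with no $K_{4,13}$ minor compute all of \nc. We also show that every minor-closed class of graphs yields either \nc\ or a subclass of \acc, and that no restriction on the graph of a constant-width circuit characterizes \tc\ unless one of two unexpected collapses occurs.
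\end{abstract}

\section{Introduction}

The class \nc\ consists of the languages with bounded fan-in circuits of logarithmic depth. Its subclass \acc\ is defined by polynomial-size circuits of constant depth with AND, OR, NOT and MOD$_m$ gates, for a fixed $m$. Between them lies \tc, where the gates compute thresholds. Neither inclusion is known to be strict.

Both \nc\ and \acc\ can be described by bounding width instead of depth. Barrington \cite{barrington} showed that constant-width circuits of polynomial size compute exactly \nc. His proof uses a nonsolvable group, and Barrington and Th\'erien \cite{bt} showed that computation without such groups stays within \acc. Hansen \cite{hansen}, building on work with Miltersen and Vinay \cite{hmv}, proved that one obtains exactly \acc\ if the circuits are planar and have negations only at the inputs.

Allender, Datta, Karnaukhov, Pochuev, Roy and Shekhovstov \cite{source} recently extended Hansen's theorem to polylogarithmic genus, settling a question from \cite{parting}. To our knowledge, theirs is the strongest result of this kind. They cut the circuit into polylogarithmically many pieces that are planar or very short, and apply Hansen's theorem to the planar ones. They also show that circuits drawn on three half-planes with a common spine compute all of \nc. They ask whether \tc\ has a constant-width characterization, and what lies behind the link between genus and solvability.

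We show that three pages are in fact \emph{necessary} for leaving \acc. Let $B_t$, the \emph{book} of length $t$, consist of three $2\times t$ grids glued along a common path of $t$ vertices. Our main theorem says that constant-width circuits of polynomial size with no $B_t$ minor, for polylogarithmic $t$, compute exactly \acc. The hypothesis holds for circuits with any of the following properties:
\begin{itemize}
\item polylogarithmic genus, orientable or not;
\item no $K_{3,t}$ minor, for polylogarithmic $t$;
\item no $K_5$ minor.
\end{itemize}
Such circuits need not split into few planar pieces. For example, copies of $K_{3,3}$ strung together by cut edges have no $K_5$ minor, yet have linear genus.

The theorem is tight in two respects. Excluding $K_{4,13}$, and hence excluding a four-page book of length $13$, leaves the full power of \nc. Also, the bound on $t$ cannot be raised beyond polylogarithmic unless \nc\ has \acc\ circuits of size $2^{n^{o(1)}}$.

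Our method applies to arbitrary classes of graphs. Every minor-closed class gives either \nc\ or a subclass of \acc. More generally, if any restriction on the graphs characterizes \tc, then either Majority has \acc\ circuits of size $2^{n^{o(1)}}$, or every language in \nc\ has \tc\ circuits for infinitely many input lengths. For restrictions on the graph, this is a conditional negative answer to the main open problem of \cite{source}.

The proof has two parts. Simon's factorization theorem \cite{simon} reduces the problem to periodic circuits; it was applied to graphs of bounded pathwidth by Boja\'nczyk and Pilipczuk \cite{bp}. We then show that a periodic circuit that realizes a nonsolvable group contains a long book. For this we use the auxiliary graph of a linkage, and the observation that it must be a path or cycle without twists. These tools come from structural graph theory, notably Kawarabayashi, Norine, Thomas and Wollan \cite{kntw}; see also \cite{bmm,bowler}. The idea of following intervals of ones around a cylinder is from \cite{hmv}. As our circuits need not embed in a cylinder, we draw only two paths at a time, and finish with a version of Poincar\'e's rotation number.

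\section{Definitions and Preliminaries}\label{defsec}

We use the model of \cite{hansen,source}. A \emph{circuit} is a digraph whose vertices are divided into layers $V_0,\dots,V_r$, with every edge going from a layer to the next. Its \emph{width} is the largest size of a layer. Each vertex is an AND gate, an OR gate, or an \emph{input} labeled by a literal or a constant. A literal may label many inputs, in any layers. An empty AND is $1$ and an empty OR is $0$. Any one vertex may be chosen as the output, and an input ignores the edges that enter it. Constants and ignored edges can be removed by deleting vertices and edges, so they are only a convenience. Circuit families are nonuniform.

Paths, components and minors refer to the underlying undirected graph unless we say otherwise. A \emph{model} of a graph $H$ is a family of disjoint connected vertex sets, called \emph{branch sets}, one for each vertex of $H$, with an edge between the sets of any two adjacent vertices. A graph has an $H$ \emph{minor} if it contains a model of $H$.

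\begin{definition}
The graph $H\Box[t]$ consists of $t$ copies of $H$, called \emph{columns}, with corresponding vertices of consecutive columns joined. The copies of one vertex form a \emph{row}. The \emph{book} of length $t$ is $B_t=K_{1,3}\Box[t]$.
\end{definition}

Contracting the three outer rows of $B_t$ shows that it has a $K_{3,t}$ minor.

We need four results. A \emph{program} over a group is a sequence of triples $(j,g_0,g_1)$. On input $x$, each triple yields $g_{x_j}$, and the results are multiplied. A group is \emph{perfect} if every element is a product of commutators. Every finite nonsolvable group has a nontrivial perfect subgroup, and nontrivial perfect groups are nonsolvable.

\begin{theorem}[\cite{barrington}]\label{barr}
Constant-width circuits of polynomial size accept exactly \nc. If $G$ is a finite perfect group, $g\in G$ and $A\in\nc$, then there are polynomial-length programs over $G$ whose product is $g$ on inputs in $A$ and the identity on other inputs.
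\end{theorem}

\begin{theorem}[\cite{bt}]\label{btthm}
If every group contained in a finite semigroup is solvable, then iterated products in that semigroup can be computed in \acc.
\end{theorem}

\begin{theorem}[\cite{hansen}]\label{hansenthm}
Every language in \acc\ has planar circuits of constant width and polynomial size.
\end{theorem}

\begin{theorem}[\cite{simon}]\label{simonthm}
Let $\tau$ be a homomorphism from $\Sigma^+$ to a finite semigroup. There is a constant $h$ such that every word has a factorization tree of height at most $h$. This is an ordered tree whose leaves are the letters of the word, and in which each inner node stands for the concatenation of its children. Each inner node has at least two children, and if it has more than two, they all have the same idempotent image under $\tau$.
\end{theorem}

To apply Theorem~\ref{simonthm}, we regard circuits as words.

\begin{definition}
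A \emph{block} of width $w$ is a layered digraph with at least two layers, each identified with $\{1,\dots,w\}$, in which every vertex outside the first layer is marked AND, OR or input. The first and last layers form its \emph{boundary}. The product $uv$ identifies the last layer of $u$ with the first layer of $v$.

A \emph{setting} of $u$ assigns a bit to each input. It induces a monotone map $\{0,1\}^w\to\{0,1\}^w$ from the values on the first layer to those on the last. We write $T(u)$ for the set of maps induced by all settings.
\end{definition}

Maps act on the right, so $T(uv)=T(u)T(v)$. Blocks of width $w$ are the words over the finite alphabet of two-layer blocks. A circuit of width $w$ becomes a block if we pad its layers with isolated OR gates and forget its literals.

We also record the minors of a block, using the folios of Robertson and Seymour \cite{gm13}.

\begin{definition}
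Fix $\delta\ge0$. A \emph{pattern} is a graph $H$ together with disjoint sets $R_y$ of boundary positions, one for each $y\in V(H)$, at most $\delta$ of which are empty. The \emph{folio} of $u$ is the set of patterns for which $u$ has a model of $H$ in which the branch set of each $y$ meets the boundary exactly in $R_y$.
\end{definition}

For fixed $w$ and $\delta$, there are finitely many patterns up to isomorphism.

\begin{lemma}\label{folio}
Let $u_i$ and $u_i'$ have the same folio, for $1\le i\le N$. Suppose $u_1\cdots u_N$ has a model of $H$ in which all but at most $\delta$ branch sets meet the boundary of some $u_i$. Then $u_1'\cdots u_N'$ has a model of $H$ whose branch sets meet these boundaries in the same positions.
\end{lemma}

\begin{proof}
Intersect each branch set with $u_i$ and take components. A component that misses the boundary of $u_i$ is an entire branch set, so there are at most $\delta$ of these. Hence the components and their adjacencies give a pattern in the folio of $u_i$. Replace them by a model of the same pattern in $u_i'$. Since the boundary positions are unchanged, the pieces fit together into disjoint connected sets with the required adjacencies.
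\end{proof}

In particular, the folio of $uv$ is determined by those of $u$ and $v$.

\begin{definition}
The \emph{type} $\tau(u)$ is the pair consisting of $T(u)$ and the folio of $u$. For fixed $w$ and $\delta$, the types form a finite semigroup and $\tau$ is a homomorphism. If $\tau(u)$ is idempotent, then $T(u)$ is a semigroup, and we call the type \emph{hard} if this semigroup contains a nonsolvable group. A \emph{hard run} of length $\ell$ in a circuit is a factor $u_1\cdots u_\ell$ in which all $u_i$ have the same hard type.
\end{definition}

A group $G\subseteq T(u)$ has an identity $e$, which need not be the identity map. The group acts faithfully, by monotone permutations, on the image of $e$. Each orbit is an antichain, since $s<sg$ would give $s<sg<sg^2<\cdots$.

\section{Excluded Books Characterize \acc}\label{mainsec}

\begin{theorem}\label{mainthm}
\acc\ is the class of languages accepted by families $\{C_n\}$ of constant width and polynomial size in which $C_n$ has no $B_{t(n)}$ minor, for some $t(n)=(\log n)^{O(1)}$.
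\end{theorem}

Planar graphs have no $B_3$ minor, so Theorem~\ref{hansenthm} gives one inclusion. The other rests on two lemmas. The first shows that hard runs are the only obstacle to a simulation in \acc.

\begin{lemma}\label{simulate}
Fix $w$ and $\delta$. There is a modulus $m$ such that, for every integer $j\ge1$, a circuit of width $w$ and size $M$ with no hard run longer than $\ell$ can be simulated by a circuit of AND, OR, NOT and MOD$_m$ gates of depth $O(j)$ and size $M^{O(1)}2^{O(\ell^{1/j})}$.
\end{lemma}

\begin{proof}
Discard the layers after the output, and take a factorization tree of constant height for $\tau$. It has $O(M)$ nodes. An input $x$ determines a setting of the block at each node. We compute the induced map, which has a description of constant length, working up from the leaves.

At a leaf or a node with two children, the map depends on $O(1)$ available bits. At any other node the children have a common idempotent type, and their maps lie in one semigroup $T(u)$. If the type is not hard, we multiply the maps using Theorem~\ref{btthm}. Only finitely many semigroups occur, so one modulus serves for all of them.

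If the type is hard, there are at most $\ell$ children. As in \cite{source}, we multiply their maps along a tree of depth $j$ and fan-in $\lceil\ell^{1/j}\rceil$, using DNFs of size $2^{O(\ell^{1/j})}$ at each node. Finally, we apply the map at the root to the values on the first layer.
\end{proof}

The second lemma connects algebra with topology.

\begin{lemma}\label{key}
Let $u$ have a hard type. There is a constant $c$ such that, for every $t$, the block $u^{ct}$ has a model of $B_t$ in which every branch set meets the boundary of one of the copies of $u$.
\end{lemma}

\begin{proof}
We have $T(u^n)=T(u)$ for all $n\ge1$, and the conclusion for $u^n$ implies the conclusion for $u$. So we may replace $u$ by a power at any time. Let $G\subseteq T(u)$ be a nontrivial perfect group with identity $e$, and let $S$ be the image of $e$. Let $U$ be the two-way infinite product of copies of $u$, with copy $j$ lying between layers $W_{j-1}$ and $W_j$.

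We often use the following consequence of monotonicity. Consider two evaluations with the same settings. A vertex that is $1$ in the first and $0$ in the second has a predecessor with the same property. In $U$ we can therefore \emph{trace back} from it along an infinite directed path of such vertices.

\medskip\noindent\textbf{Step 1: Making $U$ connected.}
For $s\in S$ we obtain a \emph{stationary} evaluation of $U$ by giving every copy one fixed setting that induces $e$, and putting $s$ on every $W_j$. Choose $s\in S$ and $g\in G$ with $sg\ne s$. Tracing back shows that a position of $W_0$ where $s$ and $sg$ differ lies in an infinite component $K$ of $U$.

This component contains two translates of some vertex, so it is invariant under a translation. After passing to a power of $u$, it is invariant under translation by one copy. Values in $K$ do not depend on other components. We delete those components and restrict all maps to the remaining positions. This replaces $G$ by a nontrivial homomorphic image, which is still perfect. Thus we may assume that $U$ is connected.

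Fix an orbit $O\subseteq S$ with more than one element. The permutation group induced on $O$ is nontrivial and perfect, hence nonsolvable. Therefore $|O|\ge5$. By the Feit--Thompson theorem \cite{ft}, which says that groups of odd order are solvable, this permutation group contains an involution. So \emph{some $g^*\in G$ exchanges two elements of $O$}.

\medskip\noindent\textbf{Step 2: Cuts and linkages.}
Let $k$ be the least size of a set $X$ that meets all paths between some two layers of $U$. We may take $X$ to lie between those layers. By Menger's theorem, any two layers are joined by $k$ disjoint paths. Passing to a power, we may write $u=u'u''$, where $u'$ and $u''$ are powers of the previous block, and where the two layers lie strictly inside $u''$.

Let $X_j$ be the translate of $X$ in copy $j$. Let $L_j$ be the set of vertices joined to $W_{j-1}$, or to an earlier layer, by a path avoiding $X_j$. Then $L_j$ contains all layers up to $W_{j-1}$ and nothing from $W_j$ on, and a path can leave $L_j$ only through $X_j$. For $i<j$, let $U[i,j]$ be the finite graph induced on $(L_j\cup X_j)\setminus L_i$. The graphs $U[i,j]$ and $U[j,l]$ share exactly the vertices of $X_j$.

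A \emph{linkage} in $U[i,j]$ is a set of $k$ disjoint paths from $X_i$ to $X_j$. One exists, because $k$ disjoint paths from $W_{i-1}$ to $W_j$ must each meet $X_i$ and $X_j$ exactly once. A linkage induces a permutation of $X$, and we call it \emph{straight} if this is the identity. In that case $P_x$ denotes the path with ends corresponding to $x\in X$.

Concatenating translates of one linkage gives a straight linkage in some $U[0,n]$. We replace $u$ by $u^n=(u^{n-1}u')u''$ and keep every $n$th $X_j$ and $L_j$. Now $U[0,1]$ has a straight linkage. Its translates form $k$ disjoint two-way infinite paths, which we call the \emph{reference linkage}.

For distinct $s,s'\in O$, some position of $W_0$ is $1$ in the stationary evaluation of $s$ and $0$ in that of $s'$. Tracing back, we find such a vertex in $X_0$. So $O$ yields an antichain of size at least five in $\{0,1\}^k$. Antichains in $\{0,1\}^3$ have size at most three, and hence $k\ge4$.

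\medskip\noindent\textbf{Step 3: The auxiliary graph.}
A \emph{chord} of a linkage is a path with at least one edge, whose ends lie on the linkage but whose edges and inner vertices do not. Define a graph $\Gamma$ on $X$ by joining distinct $x$ and $y$ if, in some $U[i,j]$, some straight linkage has a chord between $P_x$ and $P_y$. Since $U$ is connected, the chords of the reference linkage already make $\Gamma$ connected.

Suppose $x$ has three neighbors $y_1,y_2,y_3$ in $\Gamma$. Concatenate translates of three linkages that witness these edges, with pieces of the reference linkage before, between and after them. This gives a straight linkage in some $U[0,c']$, with disjoint chords from $P_x$ to $P_{y_1},P_{y_2},P_{y_3}$ that avoid $X_0\cup X_{c'}$.

Take $t$ consecutive translates of this configuration. In each, use the four paths without their last vertices as branch sets, adding the inner vertices of the chords to $P_x$. We obtain a model of $B_t$ within $c't+1$ copies of $u$, and each branch set crosses some $W_j$. This proves the lemma, with $c=c'+1$.

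\emph{From now on we assume that $\Gamma$ has maximum degree at most two, and seek a contradiction.} Then $\Gamma$ is a path or a cycle. Label $X$ by $\Z_k$ so that adjacent vertices have consecutive labels.

The permutation $\pi$ induced by any linkage is an automorphism of $\Gamma$. Indeed, take a witness for an edge $xy$, precede it by a linkage inducing $\pi^{-1}$ (a power of $\pi$), and follow it by one inducing $\pi$. The result witnesses the edge between $x\pi$ and $y\pi$. A path or cycle on at least four vertices has no automorphism that transposes two adjacent vertices and fixes the rest. Thus
\begin{equation}\label{notwist}
\text{no linkage induces the transposition of two adjacent vertices of }\Gamma.
\end{equation}

\medskip\noindent\textbf{Step 4: Disjoint paths keep their order.}
Let $Q$ be a path whose ends lie on a straight linkage $\cP$. Follow $Q$, and at each vertex on $\cP$ write down the label of the path containing it. Consecutive entries differ by $0$ or $\pm1$ modulo $k$, by the definition of $\Gamma$. The sum of these differences, taken in $\Z$, is the \emph{winding} of $Q$ relative to $\cP$. We write $\omega(Q)$ for the winding relative to the reference linkage. It is additive when a path is divided at a vertex of that linkage.

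\begin{claim}
Let $Q,Q'$ be disjoint paths in $U[i,j]$ from $X_i$ to $X_j$, and let the integers $a,a'$ represent the labels of their first vertices. Then $a<a'$ if and only if $a+\omega(Q)<a'+\omega(Q')$.
\end{claim}

To prove this, start with the reference linkage $\cP$ in $U[i,j]$. Suppose a chord $R\subseteq Q\cup Q'$ has both ends on one path $P_x$. Replace the segment of $P_x$ between these ends by $R$. The result is a straight linkage. The old segment forms a cycle with $R$, so it has an edge outside the forest $Q\cup Q'$. Hence the number of edges of $\cP$ outside $Q\cup Q'$ decreases.

The windings of $Q$ and $Q'$ do not change. To see this, delete from the list of labels all occurrences of $x$ other than the first and last entries of the list. The shortened list is the same before and after rerouting, and it determines the winding, as follows. Since $k\ge4$, a step from $x-1$ to $x+1$ must have passed through $x$ and contributes $2$. The reverse step contributes $-2$. Every other step contributes its difference, which is $0$ or $\pm1$.

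After finitely many reroutings, each chord contained in $Q\cup Q'$ joins two different paths, which have consecutive labels. No two of these chords between $P_x$ and $P_{x+1}$ have their ends in strictly opposite orders on the two paths. Otherwise we could switch $P_x$ and $P_{x+1}$ along them, contrary to \eqref{notwist}.

We can therefore draw $\cP\cup Q\cup Q'$ without crossings on the cylinder $(\mathbb R/k\Z)\times[0,1]$. Draw $P_x$ as $\{x\}\times[0,1]$, and draw each chord as a straight segment between neighboring paths. The winding of a path is then its horizontal displacement. The lifts of $Q$ and $Q'$ to $\mathbb R\times[0,1]$ that start at $(a,0)$ and $(a',0)$ are disjoint arcs joining the two sides of this strip. Their ends occur in the same order on both sides, which proves the claim.

\medskip\noindent\textbf{Step 5: Rotation numbers.}
Fix a setting of $u''$ that induces $e$. For each $g\in G$, extend it to a setting of $u=u'u''$ that induces $g$ on $u'$. Given a word $v=g_1\cdots g_n$ over $G$ and $s\in O$, evaluate $U$ as follows. Copy $j$ receives the setting for $g_j$ if $1\le j\le n$, and the setting for $e$ otherwise. The layers $W_j$ with $j\le0$ carry $s$. For $0\le j\le n$, the vector $sg_1\cdots g_j$ then appears on both the first and last layers of the factor $u''$ of copy $j$, and it determines all values in that factor.

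Let $s,s'\in O$ be distinct. An \emph{$(s,s')$-trace} of $v$ is a directed path, infinite backwards, that ends at its first vertex in $X_n$, and whose vertices are $1$ in the evaluation from $s$ and $0$ in the evaluation from $s'$. A \emph{lift} of a trace is a pair of integers $(a,b)$, where $a$ represents the label of its first vertex in $X_0$, and $b-a$ is its winding from that vertex to its end. Then
\begin{equation}\label{order}
\text{lifts }(a,b),\ (a',b')\text{ of disjoint traces of }v\text{ satisfy }\ a<a'\iff b<b'.
\end{equation}
For this, start each trace at its last vertex in $X_{-1}$, and apply the claim twice: in $U[-1,0]$, stopping at the first vertices in $X_0$, and in $U[-1,n]$. Taking $a<a'<a+k$ in \eqref{order}, and using also the lift $(a+k,b+k)$, we see that the windings $b-a$ and $b'-a'$ of disjoint traces differ by less than $k$.

Now evaluate $u''$ alone, from $s$ and from $s'$. Give $x\in X$ the \emph{color} $(s,s')$ if some directed path from the first layer to $x$ meets $X$ only in $x$, and is $1$ in the first evaluation and $0$ in the second. Tracing back from the last layer shows that this color occurs. No vertex has both colors $(s,s')$ and $(s',s)$. An $(s,s')$-trace of $v$ first meets $X_0$ in a vertex of color $(s,s')$, and ends in a vertex of color $(sv,s'v)$. Conversely, every vertex of $X_n$ with the latter color is the end of such a trace.

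For an unordered pair $p=\{s,s'\}$, give each integer the color $(s,s')$ or $(s',s)$ of its residue, if it has one. Ignoring uncolored integers, divide the rest into maximal stretches of one color. Number these stretches consecutively by $\Z$, and let $\beta_p(a)$ be the number of the stretch containing $a$. The parity of $\beta_p(a)$ determines the color of $a$. Also $\beta_p(a+k)=\beta_p(a)+m_p$ for some integer $m_p>0$. By a \emph{$p$-lift} we mean a lift of an $(s,s')$-trace or of an $(s',s)$-trace.

Any two $p$-lifts $(a,b)$ and $(a',b')$ of $v$ with $\beta_{pv}(b')>\beta_{pv}(b)$ satisfy
\begin{equation}\label{stretch}
\beta_p(a')-\beta_p(a)\ \ge\ \beta_{pv}(b')-\beta_{pv}(b).
\end{equation}
Indeed, insert a $p$-lift ending in each intermediate stretch. Consecutive lifts in the resulting sequence come from traces of opposite colors, which are disjoint. By \eqref{order} their first coordinates increase, and these alternate in color.

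Taking $(a',b')=(a+k,b+k)$ gives $m_p\ge m_{pv}$. This holds for all $p$ and $v$, and $G$ is a group, so $m_p=m_{pv}$. The quantity $\beta_{pv}(b)-\beta_p(a)$ is therefore unchanged when a lift is translated by $k$. By \eqref{stretch}, it cannot increase when we pass to a lift ending in a later stretch. Translating one lift far to either side of another shows that it has the same value for all $p$-lifts. Call this value $d(p,v)$, and put $\theta(p,v)=d(p,v)/m_p$. We have three facts.
\begin{enumerate}
\item[(a)] If $pv=p$, then $d(p,v)$ is even if $v$ fixes the two elements of $p$, and odd if it exchanges them. This follows by comparing the colors of $a$ and $b$.
\item[(b)] $\theta(p,vv')=\theta(p,v)+\theta(pv,v')$. A trace of $vv'$ begins with a trace of $v$. Its part from the factor $u''$ of copy $n$ onward is a translate of the final part of a trace of $v'$ for the pair $pv$.
\item[(c)] Every $p$-lift of $v$ has $b-a=k\,\theta(p,v)+O(1)$, with a constant independent of $v$. This is because $\beta_p(a)=m_pa/k+O(1)$.
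\end{enumerate}

Suppose $v$ has product $e$. Then $\theta(p,v^N)=N\theta(p,v)$ by (b). For distinct $s,s',s''\in O$, an $(s,s')$-trace and an $(s',s'')$-trace of $v^N$ are disjoint, as they have different values in the evaluation from $s'$. Their windings thus differ by less than $k$. Letting $N\to\infty$ in (c) gives $\theta(\{s,s'\},v)=\theta(\{s',s''\},v)$. It follows that $\theta(p,v)$ is the same for all pairs $p\subseteq O$.

For an arbitrary word $v$, let $\bar\theta(v)$ be the average of $\theta(p,v)$ over all pairs $p\subseteq O$. Since $v$ permutes these pairs, (b) gives $\bar\theta(vv')=\bar\theta(v)+\bar\theta(v')$. So $\bar\theta(v)$ does not depend on the order of the letters of $v$. If $pv=p$, then with $N=|G|$ we have
\[
N\theta(p,v)=\theta(p,v^N)=\bar\theta(v^N)=N\bar\theta(v),
\]
and so $\theta(p,v)=\bar\theta(v)$.

Finally, let $p$ be a pair exchanged by $g^*$. Writing $g^*$ as a product of commutators gives a word $v$ with product $g^*$ whose letters can be rearranged into a word $v'$ with product $e$. Both words map $p$ to itself, so
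\[
\theta(p,v)=\bar\theta(v)=\bar\theta(v')=\theta(p,v').
\]
But by (a), $d(p,v)$ is odd and $d(p,v')$ is even. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Fix the width $w$ and take $\delta=0$. Choose one block of each hard type. There are finitely many, so a single constant $c$ works for all of them in Lemma~\ref{key}. Suppose a circuit has a hard run of length $ct$, and let $u$ be the chosen block of that type. By Lemma~\ref{folio}, the model of $B_t$ in $u^{ct}$ gives a model of $B_t$ in the run.

Hence a circuit of size $M$ with no $B_t$ minor has no hard run of length $ct$. By Lemma~\ref{simulate}, it can be simulated in depth $O(j)$ and size $M^{O(1)}2^{O(t^{1/j})}$, with a modulus that depends only on $w$. When $M=n^{O(1)}$ and $t=O(\log^j n)$ for a constant $j$, this is an \acc\ circuit.
\end{proof}

\begin{corollary}\label{cor}
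Constant-width circuits of polynomial size accept exactly \acc\ under each of the following restrictions:
\begin{enumerate}
\item they have no $K_{3,t}$ minor, for some polylogarithmic $t$;
\item they embed in surfaces, orientable or not, of polylogarithmic genus;
\item they have no $K_5$ minor.
\end{enumerate}
\end{corollary}

\begin{proof}
Planar circuits satisfy all three restrictions, so it suffices to show that each excludes a short book. For the first, $B_t$ has a $K_{3,t}$ minor. For the second, Euler's formula shows that $K_{3,t}$ embeds in a surface of Euler genus $\gamma$ only if $t\le2\gamma+2$. For the third, let $z_1,z_2,z_3,z_4$ be the central row of $B_4$. Add $z_1$ to one outer row and $z_2$ to another. The three resulting rows, together with $\{z_3\}$ and $\{z_4\}$, form a model of $K_5$.
\end{proof}

A padding argument shows that the range of $t$ is unlikely to be improved.

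\begin{proposition}
If Theorem~\ref{mainthm} holds for some $t(n)=(\log n)^{\omega(1)}$, then every language in \nc\ has \acc\ circuits of size $2^{n^{o(1)}}$.
\end{proposition}

\begin{proof}
We may assume $t(n)\le n$. Let $A\in\nc$. The language $A'=\{x10^i:x\in A,\ i\ge0\}$ has constant-width circuits of size at most $N^c$ on inputs of length $N\ge2$, for some integer $c$. Consider the language that tests whether the first $N(n)=\lfloor t(n)^{1/c}\rfloor$ of its $n$ input bits form a word in $A'$. For large $n$ its circuits have too few vertices to contain $B_{t(n)}$, so it is in \acc. To decide $A$ on length $N$, use the least $n$ with $N(n)>N$. Then $\log n=N^{o(1)}$, and the circuit has size $2^{N^{o(1)}}$.
\end{proof}

\section{Excluded minors that characterize \nc}\label{ncsec}

We now show that $K_{3,t}$ cannot be replaced by $K_{4,t}$ in Corollary~\ref{cor}, even for constant $t$, unless $\acc=\nc$. Since $K_{1,4}\Box[t]$ has a $K_{4,t}$ minor, the same goes for a fourth page in Theorem~\ref{mainthm}.

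\begin{theorem}\label{kfour}
\nc\ is the class of languages accepted by polynomial-size circuits of width six that have no $K_{4,13}$ minor and no $K_7$ minor.
\end{theorem}

Following the treatment of three pages in \cite{source}, we go through a small machine. Let $\Lambda$ be the graph on $\{0,1,2,3,4\}$ with edges $01,03,12,14,23,24,34$. It has maximum degree three.

\begin{definition}
A \emph{$\Lambda$-machine} has one-bit registers $r_0,\dots,r_4$ with fixed initial values, one of which holds the output at the end. It executes a fixed sequence of instructions of the forms
\[
r_i\leftarrow r_i\vee\Big(y\wedge\bigwedge_{j\in J}r_j\Big)
\qquad\text{and}\qquad
r_i\leftarrow r_i\wedge\Big(y\vee\bigvee_{j\in J}r_j\Big).
\]
Here $y$ is a literal or constant, $i\notin J$, and $J\cup\{i\}$ is a clique of $\Lambda$. In particular, $|J|\le2$.
\end{definition}

One value of $y$ makes an instruction do nothing. Thus any sequence of instructions without literals can be made conditional on a literal.

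\begin{lemma}\label{machine}
Every language in \nc\ is accepted by $\Lambda$-machines of polynomial length.
\end{lemma}

\begin{proof}
We use five states $a,b,c,d,z$, and describe each register by the set of states in which it holds $1$:
\[
(r_0,r_1,r_2,r_3,r_4)=(\emptyset,\ abz,\ cdz,\ ac,\ bd).
\]
The contents of a register can be moved into an adjacent empty register by copying and then clearing. Moving the empty place around the cycle $0,1,2,3$ gives a $3$-cycle on the contents of $r_1,\dots,r_4$, and moving it around $0,1,2,4,3$ gives a $4$-cycle. These generate all permutations of the four registers. Exchanging $r_1$ and $r_2$ acts on the states as $(a\,c)(b\,d)$. Exchanging $r_3$ and $r_4$ acts as $(a\,b)(c\,d)$.

Next consider the following sequence, where each register is described by the set of \emph{initial} states for which it currently holds $1$.
\[
\begin{array}{l|ccccc}
 & r_0&r_1&r_2&r_3&r_4\\ \hline
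r_0\leftarrow r_0\vee r_1;\ \ r_0\leftarrow r_0\wedge r_3 & a&abz&cdz&ac&bd\\
r_1\leftarrow r_1\wedge(r_2\vee r_4) & a&bz&cdz&ac&bd\\
r_3\leftarrow r_3\wedge r_2 & a&bz&cdz&c&bd\\
r_2\leftarrow r_2\wedge(r_1\vee r_4) & a&bz&dz&c&bd\\
r_4\leftarrow r_4\vee r_3 & a&bz&dz&c&bcd\\
r_3\leftarrow r_3\vee r_0;\ \ r_1\leftarrow r_1\vee r_0;\ \ r_0\leftarrow r_0\wedge0 & \emptyset&abz&dz&ac&bcd\\
\text{exchange }r_2\text{ and }r_4 & \emptyset&abz&bcd&ac&dz
\end{array}
\]
It acts on the states as the transposition $(b\,z)$. The three permutations we have found generate $S_5$. So each instruction of a program over $A_5$ can be carried out by $O(1)$ machine instructions. Apply Theorem~\ref{barr} with $g=(b\,z)(a\,c)$, start in state $b$, and output $r_2$.
\end{proof}

\begin{lemma}\label{nominor}
The graph $\Lambda\Box[N]$ has no $K_{4,13}$ minor and no $K_7$ minor.
\end{lemma}

\begin{proof}
Its pathwidth is at most five, which excludes $K_7$. Suppose it has a model of $K_{4,13}$ with branch sets $Y_1,\dots,Y_4$ and $Z_1,\dots,Z_{13}$. Each branch set meets an interval of columns. Let $a$ be the largest left end, and $b$ the smallest right end, among the intervals of the $Y_i$.

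Each $Z_j$ is adjacent to every $Y_i$, so it either meets column $a-1$ or $b+1$, or lies within columns $a,\dots,b$. At most ten do the former, so at least three do the latter. Each of the columns $a,\dots,b$ meets all four $Y_i$. Hence these three sets occupy disjoint intervals; call them $Z_1,Z_2,Z_3$ from left to right.

Choose a column $p$ meeting $Z_1$ and a column $q$ meeting $Z_3$, and delete all columns outside $p,\dots,q$. Each $Y_i$ has exactly one vertex in each of columns $p$ and $q$, so it remains connected. Let $Q_i\subseteq Y_i$ be a path joining these two vertices. Let $Z$ be the component containing $Z_2$ of the graph obtained by removing the four paths. Following $Y_i$ from $Z_2$ to $Q_i$ shows that $Z$ has a neighbor on every $Q_i$.

The set $Z$ has at most one vertex in each column, so it is a segment of a single row $y$. In the columns of $Z$, each $Q_i$ has exactly one vertex per column and thus stays in one row $y_i$. Since $\Lambda$ has maximum degree three, some $y_i$ is not adjacent to $y$. For this $i$, the path $Q_i$ must contain a vertex $x$ of row $y$ immediately before or after $Z$; by symmetry, say before.

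Each $Q_j$ enters the columns of $Z$ along row $y_j$. So in the column of $x$, the path $Q_i$ has exactly two vertices, lying in the nonadjacent rows $y$ and $y_i$. This column is therefore not $p$, and $x$ is an inner vertex of $Q_i$. But the only possible neighbor of $x$ on $Q_i$ is the preceding vertex of its row, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kfour}]
One inclusion is part of Theorem~\ref{barr}. For the other, simulate each instruction of a $\Lambda$-machine by three layers, copying all five registers from each layer to the next. The first layer also holds $y$. The second also holds a gate for the expression in parentheses. In the third, $r_i$ is updated. The width is six.

To \emph{eliminate} a vertex, delete it and make its neighbors pairwise adjacent. Eliminating a vertex of degree at most three preserves every minor of minimum degree at least four. Indeed, such a vertex cannot be a whole branch set, so it is unused or can be contracted into a neighbor.

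For each instruction, eliminate the input $y$ and then the extra gate. Keep the third copy of $r_i$ and the first copy of each other register, and eliminate the remaining copies, which have degree at most two. Since $J\cup\{i\}$ is a clique of $\Lambda$, we are left with a subgraph of $\Lambda\Box[N]$, where $N$ is the length of the machine. Lemmas~\ref{machine} and~\ref{nominor} complete the proof.
\end{proof}

Every other minor-closed class falls on one side or the other. This follows from a converse to Lemma~\ref{simulate}.

\begin{lemma}\label{hardrun}
Fix $w$, $\delta$ and $A\in\nc$. There is an integer $c\ge1$ such that, for $N\ge2$, any hard run of length at least $N^c$ can be made to accept $A$ on inputs of length $N$. It suffices to make its first layer constant, label its inputs, and choose an output in its last layer.
\end{lemma}

\begin{proof}
Let the run be $u_1\cdots u_\ell$, and let $G\subseteq T(u_1)=\dots=T(u_\ell)$ be a nontrivial perfect group with identity $e$. Choose $g\in G$, and $s$ in the image of $e$, with $sg\ne s$. Orbits are antichains, so some position is $1$ in $sg$ and $0$ in $s$. Make this position the output, and put the constants $s$ on the first layer.

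Take the program for $A$ and $g$ from Theorem~\ref{barr}, padded to length $\ell$. If its $i$th instruction is $(j,g_0,g_1)$, choose settings of $u_i$ that induce $g_0$ and $g_1$. Label each input of $u_i$ by $0$, $1$, $x_j$ or $\neg x_j$, so that the first setting results when $x_j=0$ and the second when $x_j=1$. The last layer then carries $sg$ if $x\in A$, and $s$ otherwise. There are finitely many types, so one exponent $c$ suffices.
\end{proof}

\begin{theorem}\label{dichotomy}
Let $\cF$ be a minor-closed class of graphs. The class of languages accepted by constant-width polynomial-size circuits with graphs in $\cF$ is either equal to \nc\ or contained in \acc. If $\cF$ contains all planar graphs, it is equal to \nc\ or to \acc.
\end{theorem}

\begin{proof}
Closing $\cF$ under the addition of isolated vertices keeps it minor-closed and adds no computational power, so assume this has been done. By the graph minor theorem \cite{gm20}, $\cF$ is defined by finitely many excluded minors. Let $\delta$ bound their numbers of vertices. Then the type of a block determines whether it belongs to $\cF$.

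Suppose that, for some width, a block $u\in\cF$ has a hard type. All powers of $u$ have that type and so belong to $\cF$. By Lemma~\ref{hardrun} and Theorem~\ref{barr}, we obtain exactly \nc. Otherwise no circuit with graph in $\cF$ has a hard run, and Lemma~\ref{simulate} gives containment in \acc. The last assertion follows from Theorem~\ref{hansenthm}.
\end{proof}

\section{An obstacle to characterizing \tc}\label{tcsec}

By Theorem~\ref{dichotomy}, a minor-closed class can characterize \tc\ only if \tc\ equals \acc\ or \nc. A weaker conclusion needs no closure property at all. Call a property of circuit families $\{C_n\}$ a \emph{graph restriction} if it depends only on the sequence of layered digraphs, and not on the labels of the vertices or the choice of outputs. Any bound on genus, crossing number or thickness, as a function of $n$, is an example.

\begin{theorem}
Suppose the constant-width polynomial-size families obeying some graph restriction accept exactly \tc. Then at least one of the following holds.
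\begin{enumerate}
\item Majority has \acc\ circuits of size $2^{n^{o(1)}}$.
\item Every language in \nc\ has constant-depth polynomial-size threshold circuits for infinitely many input lengths.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a family $\{C_n\}$ for Majority that obeys the restriction. With $\delta=0$, let $\ell(n)$ be the greatest length of a hard run in $C_n$, or $1$ if there is none. If $\ell(n)\le n^{o(1)}$, then Lemma~\ref{simulate} with $j=1$ gives the first alternative.

Otherwise there is an $\epsilon\in(0,1)$ with $\ell(n)\ge n^\epsilon$ for infinitely many $n$. Let $A\in\nc$, and take $c$ from Lemma~\ref{hardrun}. For each large such $n$, relabel $C_n$ and move its output so that it decides whether its first $N=\lfloor n^{\epsilon/c}\rfloor$ input bits form a word in $A$. The padding vertices play no part here, as they are isolated and, outside the first layer of the run, always $0$.

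The new family has the same graphs, so its language is in \tc. Since $n=N^{O(1)}$, fixing the unused input bits gives the second alternative.
\end{proof}

\section{Discussion}

Lemma~\ref{key} offers an answer to the question in \cite{source} about genus and solvability. A connected periodic circuit without long books has one of two forms. Either it has cuts of size at most three, through which no antichain of five states can pass, or its disjoint paths keep a cyclic order, so that a product of commutators cannot exchange two states. The argument uses only the monotonicity of the gates. It does not use the upper bounds of \cite{hansen,hmv}, and so gives another proof of them.

Uniformity is also raised in \cite{source}. Our simulation turns logspace-uniform families into logspace-uniform \acc\ circuits. By induction on $h$, the blocks of a given type that have a factorization tree of height at most $h$ form a regular language. A logspace machine can therefore find a tree from the top down, with constant recursion depth, and then print the circuit of Lemma~\ref{simulate}. We do not know how to achieve logtime uniformity.

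Excluding $K_5$ gives \acc, and excluding $K_7$ gives \nc. By Theorem~\ref{dichotomy}, excluding $K_6$ gives one of the two, but we have not determined which. More generally, Lemma~\ref{key} shows that books are present whenever a nonsolvable group is, but it does not show the converse. It would be interesting to list the minimal minor-closed classes that contain a block of hard type. Finally, Section~\ref{tcsec} suggests that a constant-width characterization of \tc\ must constrain the labels of the circuit as well as its graph.

\end{document}
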